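\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\SL}{\mathrm{SL}(2,\C)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nn}{\mathbf{n}}

\begin{document}

\title{The spherical cap theorem for multiply covered circles}
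\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A possibly branched disk of nonzero constant mean curvature in Euclidean
three-space whose boundary runs monotonically once or twice around a circle
is shown to lie in a round sphere. The bound is optimal: for every $m\geq3$
we construct non-spherical disks of constant mean curvature, immersed up to
the boundary, whose boundary covers a circle $m$ times.
\end{abstract}

\section{Introduction}

The Spherical Cap Conjecture, which originates in a question of R. Gulliver
and R. Kusner \cite[Problem 1.4]{Brothers} and was stated in \cite{SBMR},
asserts in its immersed form that a disk of constant mean curvature $H\neq0$
bounded by a circle is a spherical cap. J. M. Espinar \cite{Espinar} and,
independently, D. Maximo and I. Nunes \cite{MN} have recently proved it for
smooth immersions which map the boundary \emph{diffeomorphically} onto the
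circle. An immersion which merely sends the boundary into the circle covers it
some number $m\geq1$ of times. This leaves the following question.

\begin{quote}
{\bf Question.} \emph{For which $m$ must a constant mean curvature disk whose
boundary covers a circle $m$ times be spherical?}
\end{quote}

The answer is: exactly for $m\leq2$. Rigidity holds in the class of the
Plateau problem, where branch points are allowed in the interior and on the
boundary. Let $D$ be the closed unit disk, with coordinate $z=u+iv$. An
\emph{$H$-disk} is a continuous map $X:D\to\R^3$ of finite area which is $C^2$
in the interior and satisfies there
\begin{equation}\label{eq:H}
 \Delta X=2H\,X_u\times X_v,\qquad \langle X_z,X_z\rangle=0,
\end{equation}
the scalar product being extended complex bilinearly. It \emph{spans a circle
$\Gamma$ $m$ times} if $X|_{\partial D}$ is a weakly monotone map of degree
$\pm m$ onto $\Gamma$. A smooth immersed disk of constant mean curvature $H$
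becomes an $H$-disk when it is parametrized conformally.

\begin{quote}
{\bf Theorem A.} \emph{Let $X$ be an $H$-disk, $H\neq0$, which spans a circle
$m$ times, with $m\in\{1,2\}$. Then $X(D)$ lies in a sphere of radius $1/|H|$,
and $X$ is a rational function of $z$ in a stereographic coordinate of that
sphere. If $X$ has no branch points in $D$, then $m=1$ and $X$ is an embedding
onto a spherical cap.}
\end{quote}

\begin{quote}
{\bf Theorem B.} \emph{For every $m\geq3$ there are infinitely many pairwise
non-congruent smooth immersions $X:D\to\R^3$ with $H=1$, regular up to the
boundary, such that $X|_{\partial D}$ is an $m$-fold covering of a circle and
$X(D)$ is not contained in a sphere.}
\end{quote}

In particular, the $m$-fold circle bounds an immersed disk of nonzero constant
mean curvature if and only if $m\neq2$, and such a disk is spherical if and
only if $m=1$. Branched disks with $m=2$ do exist, the double covers of a cap
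being the simplest. We do not determine which radii occur in Theorem B, and we
work only in $\R^3$.

Before \cite{Espinar,MN}, the case $m=1$ was known under additional
hypotheses. F. Brito and R. S\'a Earp \cite{BSE} treated circles of radius
$1/|H|$, R. L\'opez and S. Montiel \cite{LM} disks whose area is at most that
of the large cap, and L. J. Al\'ias, R. L\'opez and B. Palmer \cite{ALP}
stable disks. N. Kapouleas \cite{Kapouleas} showed that the statement fails in
genus at least three. The theorem has since been extended by R. L\'opez
\cite{Lopez} to the sphere and to hyperbolic space, and by A. Bueno
\cite{Bueno} to the spaces $\mathbb E(\kappa,\tau)$, again for a circle
covered once. The proofs in \cite{Espinar,MN} identify an auxiliary curve as a
minimizer: a shortest path between antipodal points of $\Sf^3$ in
\cite{Espinar}, and a solution of the planar isoperimetric problem in
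\cite{MN}; see also \cite{GHHLW} for a similar use of the isoperimetric
inequality. For $m\geq2$ these auxiliary curves are in general not minimizers,
even for a multiple cover of a cap.

For Theorem A we start from the area identity of Maximo and Nunes, written in
terms of the support function $y$ of their auxiliary curve. When $m=2$ there is
an angle $\theta_0$ at which $y$ takes the same value on the two sheets. We cut
there and apply Wirtinger's inequality to each turn separately. This produces
the weight $1-\cos(\theta-\theta_0)$, and the resulting weighted energy is
fixed by the flux together with the \emph{torque}. The contact angle is then
forced to be that of a sphere.

The surfaces of Theorem B bifurcate from the branched spherical disk
$z^{2k+1}(1-pz^k)/(z^k-p)$, where $k=m-1$. For one value of $p$ it has a branch
point at the origin and $k$ branch points on the boundary, and for a suitable
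circle it carries a Jacobi field which opens all of them at once. We use the
loop group representation of J. Dorfmeister, F. Pedit and H. Wu \cite{DPW},
in which this degeneration is smooth. Combining that representation with the
implicit function theorem near a sphere is an idea we take from M. Traizet
\cite{Traizet}.

Section \ref{sec:prelim} collects the conservation laws and the facts on loop
groups that we need. The boundary lemma is proved in Section
\ref{sec:boundary}, and Theorem A in Section \ref{sec:A}. Section
\ref{sec:family} sets up the perturbation problem, which is solved in Section
\ref{sec:B}.

\section{Preliminaries}\label{sec:prelim}

After a homothety and, if necessary, the substitution $z\mapsto\bar z$, we have
$H=1$. We write $J$ for the complex structure of $D$, so that
$dX\circ J=X_v\,du-X_u\,dv$. At regular points $N$ is the unit normal in the
direction of $X_u\times X_v$.

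\subsection{The boundary data}
An $H$-disk is real analytic in the interior. By the boundary regularity
theorem of E. Heinz \cite{Heinz} (see \cite[Section 2.3]{DHT}), an $H$-disk
which maps $\partial D$ into a smooth regular Jordan curve is smooth on $D$.

Let $X$ span a circle of radius $r$ $m$ times. Put
$e_r=(\cos\theta,\sin\theta,0)$, $T=(-\sin\theta,\cos\theta,0)$ and
$e_3=(0,0,1)$. After an orientation preserving rigid motion,
\[
 X(e^{i\varphi})=r\,e_r(\theta(\varphi)),\qquad \theta_\varphi\geq0,\qquad
 \theta(\varphi+2\pi)=\theta(\varphi)+2\pi m .
\]
By conformality $dX=0$ where $\theta_\varphi=0$, and elsewhere on the boundary
\begin{equation}\label{eq:ab}
 dX(J\partial_\varphi)=r\theta_\varphi\,(a\,e_r+b\,e_3),\qquad
 N=b\,e_r-a\,e_3,\qquad a^2+b^2=1 .
\end{equation}
A regular value of $\theta$ has exactly one preimage, and the critical values
have measure zero. We may thus regard $a$ and $b$ as bounded
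$2\pi m$-periodic functions of $\theta$, defined and continuous on an open set
of full measure, and use $\theta$ as the variable in boundary integrals.

\subsection{Flux, torque and area}
The linear identities below are the balancing of forces and torques; see
\cite{KKS,ST}. For $m=1$ the quadratic identity is due to Maximo and Nunes
\cite[Section 3]{MN}. We include a derivation which is insensitive to branch
points.

\begin{lemma}\label{lem:identities}
We have
\begin{equation}\label{eq:flux}
 \int_0^{2\pi m}(b+r)\,d\theta=0,\qquad
 \int_0^{2\pi m}(b+r)\,e^{i\theta}\,d\theta=0 .
\end{equation}
Moreover, there is a $2\pi m$-periodic function $y\in W^{2,\infty}$ with
\begin{equation}\label{eq:area}
 y''+y=a,\qquad \int_0^{2\pi m}a\,y\,d\theta=2\pi m(1-r^2).
\end{equation}
\end{lemma}

\begin{proof}
Put $V=X_u\times X_v$ and identify two-forms with their coefficients of
$du\wedge dv$. Then $d(dX\circ J)=-2V$ and $d(X\times dX)=2V$, while
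$d(X\times(dX\circ J))$ and $d(|X|^2dX)$ both equal $2V\times X$. So the force
form and the torque form
\begin{equation}\label{eq:forms}
 dX\circ J+X\times dX,\qquad X\times(dX\circ J)-|X|^2dX
\end{equation}
are closed. On $\partial D$ they are $r(a\,e_r+(b+r)e_3)\,d\theta$ and
$-r^2(b+r)T\,d\theta$. This gives \eqref{eq:flux}, and also
$\int_0^{2\pi m}a\,e_r\,d\theta=0$.

Let $Y:D\to\R^3$ be a primitive of the force form, and set
$G=\frac12(|X|^2-r^2)$ and $Z=G_uX_u+G_vX_v$. From $Y_u=X_v+X\times X_u$ and
$Y_v=-X_u+X\times X_v$ we get
\[
 Y_u\times Y_v=V+\bigl(|\nabla X|^2+\langle X,V\rangle\bigr)X-Z .
\]
On the other hand,
\begin{align*}
 d(X\,dG\circ J)&=-Z-\bigl(|\nabla X|^2+2\langle X,V\rangle\bigr)X,\\
 d(G\,dX\circ J)&=-Z-2GV,\\
 d(G\,X\times dX)&=(4G+r^2)V-\langle X,V\rangle X .
\end{align*}
Therefore
\[
 Y_u\times Y_v=(1-r^2)V+d\bigl(2G\,dX\circ J+G\,X\times dX-X\,dG\circ J\bigr).
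\]
On $\partial D$ we have $G=0$ and $X\,dG\circ J=r^3a\,e_r\,d\theta$, whose
integral vanishes. By Stokes' theorem,
\begin{equation}\label{eq:YdY}
 \int_{\partial D}Y\times dY=(1-r^2)\int_{\partial D}X\times dX
 =2\pi m\,r^2(1-r^2)\,e_3 .
\end{equation}
Along $\partial D$, $Y$ is a periodic Lipschitz function of $\theta$ with
$Y'=r(a\,e_r+(b+r)e_3)$. Let $y=-\langle Y,T\rangle/r$. Then
$y'=\langle Y,e_r\rangle/r$, $y''=a-y$ and
$\langle Y\times Y',e_3\rangle=r^2ay$. So \eqref{eq:area} follows from
\eqref{eq:YdY}.
\end{proof}

\subsection{Loop groups}
This subsection is used only for Theorem B. Let
\[
 E_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
 E_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
 E_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},
\]
and identify $x\in\R^3$ with
$\frac i2\bigl(x_3E_0+(x_1+ix_2)E_++(x_1-ix_2)E_-\bigr)\in\mathfrak{su}(2)$.
Then $x\times x'=[x,x']$ and $\langle x,x'\rangle=-2\tr(xx')$.

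A \emph{loop} is a map $\Phi$ of class $W^{2,2}$ from the circle
$\{\lambda=e^{-i\tau}\}$ to $\SL$. It is \emph{positive} if it extends
holomorphically to $|\lambda|<1$. By the Iwasawa decomposition
(\cite[Theorem 8.1.1]{PS}, \cite[Section 2]{DPW}), every loop factors uniquely
as $\Phi=UB$, where $U$ takes values in $\SU$, $U(1)=\Id$, and $B$ is
positive. The factors depend real analytically on $\Phi$, and they are smooth
in $\lambda$ if $\Phi$ is. Put
\[
 \Sym(\Phi)=\partial_\tau U|_{\tau=0}\in\R^3 .
\]
Multiplying $\Phi$ on the right by a positive loop, for instance by $-\Id$,
does not change $U$; we call this a \emph{gauge}. Multiplying it on the left by
a constant element of $\SU$ rotates $\Sym(\Phi)$.

If $\dot\Phi$ is a variation of $\Phi$ and
$U^{-1}\dot\Phi\Phi^{-1}U=U^{-1}\dot U+\dot BB^{-1}=\sum_j\lambda^jZ_j$, then
$U^{-1}\dot U=\sum_{j<0}\bigl((\lambda^j-1)Z_j-(\lambda^{-j}-1)Z_j^*\bigr)$.
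Hence the variation of $\Sym(\Phi)$ is
\begin{equation}\label{eq:dSym}
 i\sum_{j<0}|j|\,(Z_j+Z_j^*).
\end{equation}

The next lemma is the representation of \cite{Uhlenbeck,Bobenko,DPW}, with no
conformality imposed.

\begin{lemma}\label{lem:DPW}
Let $\Phi(z)$ be a family of smooth loops depending holomorphically on $z$ in
a planar domain, possibly defined only up to sign. Suppose that its
\emph{potential} has the form $\Phi^{-1}d\Phi=\sum_{j\geq-1}\lambda^j\xi_j$.
Then $X=\Sym(\Phi)$ satisfies $\Delta X=2X_u\times X_v$ and
\begin{equation}\label{eq:Xz}
 X_z\,dz=iB_0\,\xi_{-1}B_0^{-1},\qquad
 \langle X_z,X_z\rangle\,dz^2=2\tr\xi_{-1}^2 ,
\end{equation}
where $B_0=B|_{\lambda=0}$. The torque form in \eqref{eq:forms} is exact, even
if the domain is not simply connected.
\end{lemma}

\begin{proof}
The form $U^{-1}dU=B(\Phi^{-1}d\Phi)B^{-1}-dB\,B^{-1}$ is skew-Hermitian,
vanishes at $\lambda=1$, and its only negative power of $\lambda$ is
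$\lambda^{-1}\alpha$, where $\alpha=B_0\xi_{-1}B_0^{-1}$. So it equals
$(\lambda^{-1}-1)\alpha-(\lambda-1)\alpha^*$. It follows that
$dX=i(\alpha+\alpha^*)$, which gives \eqref{eq:Xz}, and that
\[
 U^{-1}dU=\sin\tau\,dX+(1-\cos\tau)\,dX\circ J .
\]
The flatness of this form is the equation $\Delta X=2X_u\times X_v$. The map
$\widetilde U=Ue^{-\tau X}=\Id+\tau^2U_2+\tau^3U_3+O(\tau^4)$ is single valued,
and the coefficient of $\tau^3$ in $\widetilde U^{-1}d\widetilde U$ is
\[
 dU_3=\tfrac12X\times(dX\circ J)+\tfrac13X\times(X\times dX)-\tfrac16dX .
\]
Since $X\times(X\times dX)=\frac12d(|X|^2X)-\frac32|X|^2dX$, the torque form is
exact.
\end{proof}

\section{The boundary lemma}\label{sec:boundary}

On a circle of length $4\pi$ the form $\int(y^2-y'^2)$ is positive on
$\cos(\theta/2)$ and $\sin(\theta/2)$, so Wirtinger's inequality on the whole
circle is too weak for our purpose. We apply it to one turn at a time.

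\begin{lemma}\label{lem:boundary}
Let $m\in\{1,2\}$ and $r>0$. Let $a,b$ be measurable $2\pi m$-periodic
functions with $a^2+b^2=1$ which satisfy \eqref{eq:flux}, and let
$y\in W^{2,\infty}$ be a $2\pi m$-periodic solution of $y''+y=a$. Then there is
$\theta_0$ such that, with $W(\theta)=1-\cos(\theta-\theta_0)$,
\[
 \int_0^{2\pi m}a\,y\,d\theta\leq2\pi m(1-r^2)-\int_0^{2\pi m}W\,(b+r)^2\,d\theta .
\]
\end{lemma}

\begin{proof}
There is $\theta_0$ with $y(\theta_0+2\pi)=y(\theta_0)$. This is clear for
$m=1$. For $m=2$ the continuous function $y(\theta+2\pi)-y(\theta)$ is replaced
by its negative when $\theta$ increases by $2\pi$, so it has a zero.

Let $I$ be one of the $m$ intervals $[\theta_0+2\pi j,\theta_0+2\pi(j+1)]$,
$0\leq j<m$. Since $m\leq2$, $y$ takes the same value at both ends of $I$.
Wirtinger's inequality gives
\[
 \int_I(y^2-y'^2)\,d\theta\leq\frac1{2\pi}\Bigl(\int_Iy\,d\theta\Bigr)^2 .
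\]
We have $W''+W=1$, and $W=W'=0$ at the ends of $I$. Integrating by parts twice
gives $\int_Iy=\int_IW(y''+y)=\int_IWa$. As $W\geq0$ and $\int_IW=2\pi$, the
Cauchy--Schwarz inequality yields
\[
 \int_I(y^2-y'^2)\,d\theta\leq\int_IWa^2\,d\theta .
\]
Summing over the intervals and using the periodicity of $y$,
\[
 \int_0^{2\pi m}ay\,d\theta=\int_0^{2\pi m}(y^2-y'^2)\,d\theta
 \leq\int_0^{2\pi m}Wa^2\,d\theta .
\]
Finally $a^2=1-r^2+2r(b+r)-(b+r)^2$, and $\int_0^{2\pi m}W(b+r)\,d\theta=0$ by
\eqref{eq:flux}.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

Lemmas \ref{lem:identities} and \ref{lem:boundary} give $b=-r$ almost
everywhere. Take an open arc of $\partial D$ on which $\theta_\varphi>0$. Near
it $X$ is an immersion, and on it $b=-r$ and $a^2=1-r^2$, so $a$ is constant.
By \eqref{eq:ab}, $X+N$ is constant along the arc. The arc is therefore a line
of curvature with principal curvature $1$, and since $H=1$ it consists of
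umbilics. The Hopf differential $\langle X_{zz},N\rangle\,dz^2$ is holomorphic
near the arc and vanishes on it, so it vanishes near the arc. Thus $X+N$ is a
constant $x_0$ on an open set. There, and by analyticity on all of $D$,
\[
 |X-x_0|=1,\qquad X_u\times X_v=-|X_u|^2(X-x_0).
\]

So $X$ is a holomorphic map to the unit sphere about $x_0$, oriented by its
inward normal. It sends $\partial D$ into a circle, and by Schwarz reflection
it extends to a rational map of the Riemann sphere. If $X$ has no branch points
in $D$, then by symmetry this rational map has no critical points, and it is a
M\"obius transformation. In that case $m=1$ and $X$ is an embedding onto a
cap.\qed

\begin{remark}\label{rem:spherical}
The last paragraph does not use $m\leq2$. Hence an immersed disk which spans a
circle $m\geq2$ times is never contained in a sphere.
\end{remark}

\section{Perturbations of a branched spherical disk}\label{sec:family}

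Fix $m\geq3$ and put
\[
 k=m-1,\qquad n=2k+1,\qquad \sigma=n/k\in(2,3),\qquad \zeta=z^k .
\]
We use two real parameters, $p\in(0,1)$ and $c\in(1/\sigma,2/\sigma)$, and the
functions
\[
 \Lambda=(\zeta-p)(1-p\zeta),\qquad P=\frac{(1-p^2)\zeta}{\Lambda},\qquad
 Q=\frac{\zeta^2-1}{\Lambda},\qquad s=\sigma-P .
\]
On $|\zeta|=1$, $P$ is the Poisson kernel with pole $p$, and $Q$ is purely
imaginary. With $P_1=P(1)=\frac{1+p}{1-p}$ one computes
\begin{equation}\label{eq:P}
 P_\zeta=-\frac{p(1-p^2)(1-\zeta^2)}{\Lambda^2},\qquad
 (\zeta P_\zeta)^2=P^2(P-P_1)(P-P_1^{-1}).
\end{equation}
The distinguished value of $p$ is $p_0=\frac{\sigma-1}{\sigma+1}$, for which
\begin{equation}\label{eq:p0}
 P_1=\sigma,\qquad \Lambda s=-\sigma p_0(\zeta-1)^2 .
\end{equation}
For $j=1,2$ let $\cA^j$ be the Banach algebra of holomorphic functions on
$|\zeta|<1$ with $\sum_l(1+l)^{2j}|f_l|^2<\infty$, where $f_l$ are the Taylor
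coefficients. These functions are of class $C^{j-1}$ on the closed disk, with
boundary values in $W^{j,2}$. Let $\cG=(\zeta-p)^{-1}\cA^2$.

\subsection{The family}
The unknowns are small elements
\[
 \chi\in\cA^2\ \hbox{ with }\chi(0)\in\R,\qquad f,\omega\in\cA^1,\qquad\delta\in\R .
\]
Define $w$, up to sign, by $w^2=\bigl(\frac{1+c}{1-c}\bigr)^{1/2}e^\chi z^n$, and
set
\[
 \Theta=\diag(w,w^{-1}),\qquad
 M=\begin{pmatrix}\frac{\zeta}{1-p^2}-\frac1p&1-p\zeta\\[3pt]
 -\frac{\zeta}{p(1-p^2)}&\zeta-p\end{pmatrix},\qquad \Psi_0=\Theta M .
\]
Then $\det M=1$, and the quotient of the entries of the second column of
$\Psi_0$ is
\[
 F=w^2\,\frac{1-p\zeta}{\zeta-p},\qquad\hbox{with}\qquad
 \frac{\zeta F_\zeta}{F}=s+\zeta\chi_\zeta .
\]
Write $\Psi_0^{-1}d\Psi_0=\eta\,d\zeta$ and $\eta=AE_0+SE_++CE_-$. Since $M(0)$
is upper triangular, $A-\sigma/(2\zeta)$ and $C$ are holomorphic in
$|\zeta|<1$. Moreover
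\begin{equation}\label{eq:S}
 \zeta S=\Lambda\,(s+\zeta\chi_\zeta).
\end{equation}

We solve
\[
 \Psi_\zeta=\Psi\,\bigl(\eta+\lambda^{-1}fE_0+\lambda^{-2}\omega E_-\bigr)
\]
in the form $\Psi=\Theta RM$, where $R$ has entries in $\cA^2$ and
$R|_{\zeta=0}=\Id$. The equation for $R$ is
\begin{equation}\label{eq:R}
 \zeta R_\zeta+\tfrac12(\sigma+\zeta\chi_\zeta)[E_0,R]
 =\zeta RM\bigl(\lambda^{-1}fE_0+\lambda^{-2}\omega E_-\bigr)M^{-1}.
\end{equation}
The operator $\zeta\partial_\zeta+\frac\sigma2[E_0,\cdot\,]$ multiplies the
entries of the coefficient of $\zeta^l$ by $l$ or $l\pm\sigma$. As $\sigma$ is
not an integer, it is an isomorphism between the matrices with entries in
$\cA^2$ and in $\cA^1$ which vanish at $0$. This is a point where $m\geq3$ is
needed. For small data a Neumann series gives a unique solution of
\eqref{eq:R}, analytic in the data, in $p$ and in $\lambda$ for
$\frac12<|\lambda|<2$. It has determinant one.

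With $L=\diag(\lambda,1)$ we define, on $D\setminus\{0\}$,
\[
 \Phi=L^{-1}\Psi L,\qquad X=\Sym(\Phi)+(\delta-1)e_3 .
\]
Lemma \ref{lem:DPW} applies, with
\begin{equation}\label{eq:xi}
 \xi_{-1}=\begin{pmatrix}f&S\\\omega&-f\end{pmatrix}d\zeta,\qquad
 \langle\zeta X_\zeta,\zeta X_\zeta\rangle=4\Pi,\qquad\Pi:=\zeta^2(f^2+S\omega).
\end{equation}
By \eqref{eq:S}, $\Pi\in\cA^1$ and $\Pi(0)=0$. The map $X$ is $C^1$ up to
$\partial D$, and it is conformal exactly when $\Pi\equiv0$. The substitution
$z\mapsto e^{2\pi i/k}z$ multiplies $\Phi$ on the left by a constant diagonal
element of $\SU$, so it rotates $X$ about the $e_3$-axis.

Suppose that $f=\omega=\delta=0$. Let $\varpi$ be the orthogonal projection of
$\C^2$ onto the line spanned by $(F,1)$, and $\varpi^\perp=\Id-\varpi$. Writing
$\Psi_0$ as a unitary matrix times a lower triangular one, we find
\begin{equation}\label{eq:sphere}
 U=L^{-1}(\varpi+\lambda\varpi^\perp),\qquad
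 X=i\bigl(\varpi-\tfrac12\Id\bigr)=\nn(F):=\frac{(2F,|F|^2-1)}{|F|^2+1}\in\C\times\R .
\end{equation}
If also $\chi=0$, then $X$ maps $\partial D$ with degree $n-k=m$ to the circle
\[
 \Gamma_c=\{|x|=1,\ x_3=c\}.
\]

\subsection{The origin}

\begin{lemma}\label{lem:origin}
If $\Pi\equiv0$ and $f(0)\neq0$, then $X$ extends smoothly to $z=0$ and is an
immersion there.
\end{lemma}

\begin{proof}
We work near $z=0$, and call a holomorphic function of $\zeta$ which does not
vanish at $0$ a \emph{unit}. Say that a potential has \emph{type $(i,j)$} if it
equals $\lambda^{-1}\mu_+E_++\mu_-E_-$, where $\mu_+$ and $\mu_-$ are
$z^{i-1}dz$ and $z^{j-1}dz$ times units.

We have $\Psi_0=(\Id+FE_+)G_0$, where $G_0\in\SL$ is lower triangular with
second row $w^{-1}(M_{21},\zeta-p)$. The gauge $L^{-1}G_0^{-1}L$ turns the
potential of $\Phi$ into
\[
 \lambda^{-1}\begin{pmatrix}f&F_\zeta\\(\zeta-p)^2w^{-2}\omega&-f\end{pmatrix}d\zeta
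 +2M_{21}(\zeta-p)w^{-2}f\,E_-\,d\zeta .
\]
The first matrix is nilpotent because $\Pi\equiv0$. The further gauge
$\Id-(f/F_\zeta)E_-$ therefore gives the potential
$\lambda^{-1}\mu_+E_++\mu_-E_-$ with
\[
 \mu_+=dF,\qquad\mu_-=2M_{21}(\zeta-p)w^{-2}f\,d\zeta-d(f/F_\zeta).
\]
Here $f/F_\zeta$ is $z^{k-n}$ times a unit, and $M_{21}(0)=0$. So the type is
$(n,k-n)=(2k+1,-k-1)$.

Given a potential of type $(i,j)$ with $k\nmid j$, write $\mu_-=dq$, where $q$
is $z^j$ times a unit. The gauge
$\left(\begin{smallmatrix}1/q&-1\\0&q\end{smallmatrix}\right)$ replaces
$(\mu_+,\mu_-)$ by $(q^2\mu_+,q^{-2}\mu_-)$, of type $(i+2j,-j)$. Likewise, if
$k\nmid i$, write $\mu_+=dq$, where $q$ is $z^i$ times a unit. The gauge
$\left(\begin{smallmatrix}q&0\\-\lambda&1/q\end{smallmatrix}\right)$ gives
$(q^{-2}\mu_+,q^2\mu_-)$, of type $(-i,j+2i)$. Since $k\geq2$, we can apply
these two steps in turn:
\[
 (2k+1,-k-1)\longrightarrow(-1,k+1)\longrightarrow(1,k-1).
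\]
The last potential is holomorphic at $0$, and its coefficient of $\lambda^{-1}$
does not vanish there. So the gauged $\Phi$ extends holomorphically to $0$, and
\eqref{eq:Xz} completes the proof.
\end{proof}

\subsection{A period}
The linearized problem will reduce to a first order equation with one
obstruction. On $(0,p)$ let
\[
 \psi(\zeta)=\zeta^{-c\sigma}(p-\zeta)^c(1-p\zeta)^{-c},\qquad\hbox{so that}\qquad
 \psi_\zeta=-c\,\psi\,s/\zeta .
\]
For $q$ meromorphic near $[0,p]$, with poles at most at the endpoints, put
\[
 \cI(q)=\mathrm{f.p.}\int_0^p\psi\,q\,d\zeta .
\]
This is the Hadamard finite part: near each endpoint the series of the
integrand, whose exponents are not integers, is integrated term by term with no
constant of integration. It is the ordinary integral when that converges, and
\begin{equation}\label{eq:parts}
 \cI(q_\zeta)=c\,\cI(qs/\zeta).
\end{equation}
The numbers $\cI(P_\zeta)$, $\cI(Q_\zeta)$ and $\cI(\zeta)$ are real and depend
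analytically on $(p,c)$. Since $c\sigma<2$, we have $\cI(\zeta)>0$.

\begin{lemma}\label{lem:ode}
Let $g\in\cG$. The equation $\zeta h_\zeta=s(ch+g)$ has a solution $h\in\cG$ if
and only if $\cI(g_\zeta)=0$. The solution is unique, and $g(0)=-ch(0)$.
\end{lemma}

\begin{proof}
The equation reads $(\psi h)_\zeta=\psi gs/\zeta$. Neither $c\sigma$ nor $c$ is
an integer. So termwise integration gives exactly one meromorphic solution near
$0$, which is holomorphic, and exactly one near $p$, which has at most a simple
pole. Continued along $(0,p)$, these two differ by $\cI(gs/\zeta)/\psi$. By
\eqref{eq:parts} they agree exactly when $\cI(g_\zeta)=0$. In that case the
common solution has no monodromy about $0$ or $p$, so it is meromorphic in the
disk. It lies in $\cG$ because $s/\zeta$ is holomorphic near $|\zeta|=1$. The
last assertion is the equation at $\zeta=0$.
\end{proof}

\begin{lemma}\label{lem:period}
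Let $p=p_0$. There is $c_0\in(1/\sigma,2/\sigma)$ at which $\cI(P_\zeta)$ has an
isolated zero and changes sign. At $c_0$ we have $\cI(Q_\zeta)\neq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:P}, $\psi P_\zeta=-p(1-p^2)\zeta^{-c\sigma}q$, where
$q=(p-\zeta)^{c-2}(1-p\zeta)^{-c-2}(1-\zeta^2)$. For $c$ in the closed interval
$[1/\sigma,2/\sigma]\subset(0,1)$ we have $q(0)>0$ and $q_\zeta(0)>0$, and
\[
 \mathrm{f.p.}\int_0^p\zeta^{-c\sigma}q\,d\zeta
 =\frac{q(0)}{1-c\sigma}+\frac{q_\zeta(0)}{2-c\sigma}+O(1).
\]
This analytic function of $c$ tends to $-\infty$ as $c\downarrow1/\sigma$ and to
$+\infty$ as $c\uparrow2/\sigma$, which gives $c_0$.

Suppose that $\cI(Q_\zeta)$ vanishes at $c_0$ too. Let $q_1=(\zeta-p)^{-1}$ and
$q_2=(\zeta-1/p)^{-1}$. Modulo constants, $P$ and $Q$ span the same space as
$q_1$ and $q_2$, so $\cI(q_1^2)=\cI(q_2^2)=0$. Put $I_0=\cI(1/\zeta)$ and
$I_j=\cI(q_j)$. We have
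\[
 \frac s\zeta=\frac\sigma\zeta-q_1+q_2,\qquad
 \frac{q_1}\zeta=\frac1p\Bigl(q_1-\frac1\zeta\Bigr),\qquad
 \frac{q_2}\zeta=p\Bigl(q_2-\frac1\zeta\Bigr),\qquad
 q_1q_2=\frac{q_1-q_2}{p-1/p}.
\]
Applying \eqref{eq:parts} to $1$, $q_1$ and $q_2$ gives, in turn,
\[
 I_1-I_2=\sigma I_0,\qquad I_1=\frac{I_0}{1-p^2},\qquad I_2=-\frac{p^2I_0}{1-p^2}.
\]
As $\sigma=\frac{(1+p)^2}{1-p^2}\neq\frac{1+p^2}{1-p^2}$, we get $I_0=I_2=0$.
Then $\cI(\zeta q_2^2)=I_2+\cI(q_2^2)/p=0$. This is impossible, because
$\cI(\zeta q_2^2)$ is a convergent integral of a positive function.
\end{proof}

\subsection{The boundary conditions and their linearization}
From now on $(\rho,\varphi)$ are polar coordinates of $\zeta$. On $\rho=1$
consider
\[
 \cB_1=|X|-1,\qquad\cB_2=\frac{X_3}{|X|}-c,\qquad
 \cB_3=\langle X_\rho,e_3\times X\rangle .
\]
By the rotational symmetry these are functions of $\zeta\in\Sf^1$. The first
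two vanish exactly when $X(\partial D)\subset\Gamma_c$, and the third will
force conformality. Along the boundary $\Phi$ is of class $W^{2,2}$ and
$\xi_{-1}$ is of class $W^{1,2}$. By \eqref{eq:Xz} and the analyticity of the
Iwasawa decomposition, $(\cB_1,\cB_2,\cB_3)$ is a smooth function of
$(\chi,f,\omega,\delta,p,c)$ with values in
$W^{2,2}\times W^{2,2}\times W^{1,2}$. For every $(p,c)$ it vanishes at
$(\chi,f,\omega,\delta)=0$. We write $\dot\cB_j$ for its differential at that
point, evaluated on $(\chi,f,\omega,\delta)$.

By \eqref{eq:sphere},
\begin{equation}\label{eq:B2}
 \dot\cB_2=(1-c^2)\Re\chi+\hbox{a linear function of }(f,\omega,\delta).
\end{equation}
To find $\dot\cB_3$, use $|x|$, $x_3/|x|$ and the azimuth $\theta$ as
coordinates near $\Gamma_c$, and let $\mathbf v$ be the second coordinate
vector field. By \eqref{eq:xi}, $\langle X_\rho,X_\varphi\rangle=-8\Im\Pi$ on
$\rho=1$, that is,
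\begin{equation}\label{eq:hopf}
 \theta_\varphi\,\cB_3+(\cB_1)_\varphi\,\frac{\langle X_\rho,X\rangle}{|X|}
 +(\cB_2)_\varphi\,\langle X_\rho,\mathbf v\rangle=-8\Im\Pi .
\end{equation}
For the unperturbed map $\theta_\varphi=\langle X_\rho,\mathbf v\rangle=s$ and
$\langle X_\rho,X\rangle=0$. We linearize \eqref{eq:hopf} and cancel $s$, which
is real on $\Sf^1$ and has finitely many zeros. This gives
\begin{equation}\label{eq:B3}
 \dot\cB_3+(\dot\cB_2)_\varphi=-8\Im(\zeta\Lambda\omega).
\end{equation}

It remains to compute $\dot\cB_1$. For $\omega=0$ it is the boundary value of a
Jacobi field of a branched spherical disk, and the next lemma is a form of the
classical description of such fields by holomorphic data; compare \cite{MR}.

\begin{lemma}\label{lem:normal}
There is a real linear bijection $(f,\delta)\mapsto g$ from $\cA^1\times\R$ onto
\[
 \{g\in\cG:\ g(0)\in\R,\ \cI(g_\zeta)=0\}
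\]
such that $\dot\cB_1=-2\Re g$ whenever $\omega=0$, and
\begin{equation}\label{eq:fg}
 2\zeta f-\zeta g_\zeta\in s\,\cG,\qquad(1+\sigma)\,g_\zeta(0)=2(1-c\sigma)f(0).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:sphere}, $\chi$ does not contribute to $\dot\cB_1$; we take
$\chi=0$. By \eqref{eq:R}, the variation of $\Psi$ in the direction $f$ is
$\lambda^{-1}K\Psi_0$. Here $K=\Psi_0\kappa\Psi_0^{-1}$, and
$\kappa=\kappa_0E_0+\kappa_+E_++\kappa_-E_-$ is the unique solution, with
entries in $\cA^2$ and $\kappa(0)=0$, of $\kappa_\zeta+[\eta,\kappa]=fE_0$. In
components,
\begin{equation}\label{eq:kappa}
 (\kappa_+)_\zeta+2A\kappa_+=2S\kappa_0,\qquad
 (\kappa_-)_\zeta-2A\kappa_-=-2C\kappa_0,\qquad
 (\kappa_0)_\zeta+S\kappa_--C\kappa_+=f .
\end{equation}
For any traceless $\kappa$, multiplying out $K=\Psi_0\kappa\Psi_0^{-1}$ gives
\begin{equation}\label{eq:h}
 h:=\frac{K_{12}}F+2K_{11}-K_{21}F=\frac{\kappa_+}\Lambda,\qquad
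 h_1:=-\frac{K_{12}}F-K_{21}F=2\kappa_0-M_*h,
\end{equation}
where $M_*=M_{11}M_{22}+M_{12}M_{21}$. Note that $M_*(0)=1$ and $M_*(p)=-1$.
Differentiate the definitions of $h$ and $h_1$, and apply \eqref{eq:h} to
$K_\zeta=\Psi_0(\kappa_\zeta+[\eta,\kappa])\Psi_0^{-1}$. This shows that the
first equation in \eqref{eq:kappa} is equivalent to
\begin{equation}\label{eq:hh}
 \zeta h_\zeta=s\,h_1 ,
\end{equation}
and that \eqref{eq:kappa} implies
\begin{equation}\label{eq:hf}
 \zeta(h_1)_\zeta=2\zeta f+s\,(K_{12}/F-K_{21}F)\in2\zeta f+s\,\cG .
\end{equation}

The map $f\mapsto(h,h_1)$ is a bijection onto the pairs in $\cG\times\cG$ which
satisfy \eqref{eq:hh} and $h(0)=0$. Indeed, for such a pair \eqref{eq:hh} shows
that $h_1(0)=0$, and that $h$ and $h_1$ have the same residue at $p$. So
\eqref{eq:h} determines $\kappa_+,\kappa_0\in\cA^2$, vanishing at $0$. Since
$2A$ has the non-integer residue $\sigma$, the second equation in
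\eqref{eq:kappa} has a unique solution $\kappa_-\in\cA^2$, and
$\kappa_-=O(\zeta^2)$. The third equation then determines $f\in\cA^1$, with
$f(0)=(\kappa_0)_\zeta(0)$.

Set $g=h_1-c(h+\delta/2)$. Lemma \ref{lem:ode}, applied to $h+\delta/2$, gives
the asserted bijection. The first part of \eqref{eq:fg} follows from
\eqref{eq:hh} and \eqref{eq:hf}. For the second, $(h_1)_\zeta(0)=h_\zeta(0)/\sigma$
by \eqref{eq:hh}, whence $2f(0)=(1/\sigma+1)h_\zeta(0)$ and
$g_\zeta(0)=(1/\sigma-c)h_\zeta(0)$.

Finally, by \eqref{eq:sphere},
\[
 U^{-1}\dot\Phi\Phi^{-1}U=\varpi K\varpi^\perp
 +\lambda^{-1}(\varpi K\varpi+\varpi^\perp K\varpi^\perp)
 +\lambda^{-2}\varpi^\perp K\varpi .
\]
So the component of \eqref{eq:dSym} along $\nn(F)$ is $4\Re\tr(\varpi K)$. By
\eqref{eq:h},
\[
 -2\tr(\varpi K)=h_1-\frac{|F|^2-1}{|F|^2+1}\,h,
\]
which equals $h_1-ch$ on the boundary. The translation adds $c\delta$, and so
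$\dot\cB_1=-2\Re g$.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

We first solve the boundary conditions up to four real numbers. Two of these
are then removed by the choice of $(p,c)$, and the other two vanish by
conservation laws.

\subsection{Reduction to finite dimensions}
Introduce further unknowns $t,t_0\in\R$ and $t_1\in\C$, and let
\[
 \cF(\chi,f,\omega,\delta,t,t_0,t_1)=
 \bigl(\cB_1-t\Im\zeta^2,\ \cB_2,\ \cB_3-t_0-\Im(t_1\zeta),\ \Im f(0)\bigr).
\]
This map takes values in $W^{2,2}\times W^{2,2}\times W^{1,2}\times\R$. We claim
that its differential at $0$ is bijective whenever $\cI(Q_\zeta)\neq0$, and so,
by Lemma \ref{lem:period}, for $(p,c)$ near $(p_0,c_0)$. We prescribe its value
and solve in three steps.

First, every real function in $W^{1,2}(\Sf^1)$ is uniquely of the form
$t_0+\Im(t_1\zeta+8\zeta\Lambda\omega)$ with $\omega\in\cA^1$. By \eqref{eq:B3},
the second and third components therefore determine $\omega$, $t_0$ and $t_1$.

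Next, by Lemma \ref{lem:normal}, the first component prescribes
$\Re(g-\frac i2t\zeta^2)$ on $\Sf^1$. The residues of $iP$ and $Q$ at $p$ are
$ip$ and $-1$, and both functions are imaginary on $\Sf^1$ and real at $0$. So
the solutions $g\in\cG$ with $g(0)\in\R$ are
\begin{equation}\label{eq:g}
 g=g_0+i\gamma P+\gamma'Q+\tfrac i2t\zeta^2,\qquad\gamma,\gamma'\in\R,
\end{equation}
where $g_0\in\cA^2$ is determined by the data. By \eqref{eq:fg} the fourth
component prescribes $\Im g_\zeta(0)$, which determines $\gamma$ because
$P_\zeta(0)\neq0$. The real and imaginary parts of the condition
$\cI(g_\zeta)=0$ then determine $\gamma'$ and $t$, because $\cI(Q_\zeta)\neq0$
and $\cI(\zeta)>0$. This fixes $f$ and $\delta$.

Last, \eqref{eq:B2} determines $\chi$. The claim follows.

By the implicit function theorem, the equation $\cF=(0,0,0,\varepsilon)$ has a
small solution which depends smoothly on $(\varepsilon,p,c)$ near $(0,p_0,c_0)$
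and vanishes for $\varepsilon=0$. Applying the three steps to the value
$(0,0,0,1)$, we find that $\omega$, $t_0$ and $t_1$ have zero derivative at
$\varepsilon=0$. We may thus write
\[
 (f,t)=\varepsilon(\hat f,\hat t)+O(\varepsilon^2),\qquad
 (\omega,t_0,t_1)=\varepsilon^2(\hat\omega,\hat t_0,\hat t_1)+O(\varepsilon^3),
\]
locally uniformly in $(p,c)$. By \eqref{eq:g}, the function $\hat g$ that
corresponds to the first order terms of $(f,\delta)$ satisfies
\begin{equation}\label{eq:that}
 \hat g=i\gamma P+\tfrac i2\hat t\zeta^2,\qquad
 \hat t=-\gamma\,\frac{\cI(P_\zeta)}{\cI(\zeta)},\qquad
 \gamma=\frac{2(1-c\sigma)}{(1+\sigma)P_\zeta(0)}>0 .
\end{equation}

\subsection{The choice of the parameters}

\begin{lemma}\label{lem:sign}
If $\hat t(p,c)=0$, then $p\,\hat t_1=2\gamma^2\sigma(\sigma-P_1)(\sigma-P_1^{-1})$.
In particular $\hat t_1$ is then real and has the sign of $p_0-p$.
\end{lemma}

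\begin{proof}
For such $(p,c)$ we have $\cB_1=O(\varepsilon^2)$,
$\langle X_\rho,X\rangle=O(\varepsilon)$ and $\cB_2=0$. The terms of order
$\varepsilon^2$ in \eqref{eq:hopf} give, on $\Sf^1$,
\begin{equation}\label{eq:second}
 s\,\bigl(\hat t_0+\Im(\hat t_1\zeta)\bigr)=-8\Im\hat\Pi,\qquad
 \hat\Pi:=\zeta^2\hat f^2+\zeta\Lambda s\,\hat\omega\in\cA^1 .
\end{equation}
By \eqref{eq:fg} and \eqref{eq:that},
\begin{equation}\label{eq:fhat}
 2\zeta\hat f\in i\gamma\,\zeta P_\zeta+s\,\cG .
\end{equation}
Let $\mu=-\frac14\gamma^2\sigma^2(\sigma-P_1)(\sigma-P_1^{-1})$. By
\eqref{eq:P}, $\frac14(i\gamma\zeta P_\zeta)^2-\mu$ is $s$ times a polynomial in
$P$. Together with \eqref{eq:fhat}, this shows that $\Xi=(\hat\Pi-\mu)/s$ is
holomorphic in the disk away from $p$ and continuous up to $\Sf^1$. At $p$ the
numerator is holomorphic and $s$ has a pole, so $\Xi$ is holomorphic there and
$\Xi(p)=0$. Also $\Xi(0)=-\mu/\sigma$. Since $\mu$ is real, \eqref{eq:second}
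says that $8\Xi+\hat t_1\zeta$ has constant imaginary part on $\Sf^1$. It is
therefore constant, and comparing its values at $p$ and $0$ gives
$p\,\hat t_1=-8\mu/\sigma$. Finally $\sigma>1>P_1^{-1}$, and $P_1$ is an
increasing function of $p$ which equals $\sigma$ at $p_0$.
\end{proof}

The map $\cT_\varepsilon(p,c)=(t/\varepsilon,\Re t_1/\varepsilon^2)$ converges
uniformly to $\cT_0=(\hat t,\Re\hat t_1)$ as $\varepsilon\to0$. By Lemma
\ref{lem:period} and \eqref{eq:that}, there is a small closed rectangle centred
at $(p_0,c_0)$ with two properties: $\hat t$ has constant, opposite signs on the
two sides where $c$ is constant, and $(p_0,c_0)$ is the only zero of $\hat t$
in the rectangle with $p=p_0$. By Lemma \ref{lem:sign}, every convex combination
of $\cT_0$ and $(\hat t,p_0-p)$ vanishes only at the centre. The second map has
Brouwer degree $\pm1$ on the rectangle. Hence so has $\cT_0$, and so has
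$\cT_\varepsilon$ for small $\varepsilon\neq0$. We obtain zeros
$(p_\varepsilon,c_\varepsilon)$ of $\cT_\varepsilon$, and they converge to
$(p_0,c_0)$. Let $X=X_\varepsilon$ be the corresponding map. Then
\[
 \cB_1=\cB_2=0,\qquad\cB_3=t_0+(\Im t_1)\cos\varphi,\qquad\Im f(0)=\varepsilon\neq0 .
\]
In particular $X(\partial D)\subset\Gamma_{c_\varepsilon}$.

\subsection{Conformality}
By Lemma \ref{lem:DPW}, the torque form of $\Sym(\Phi)$ is exact on the
punctured disk. The map $\Sym(\Phi)$ differs from $X$ by a vertical translation,
and its height is constant on $\partial D$. So the vertical component of its
torque form on $\partial D$ is $-\cB_3\,d\varphi$. It follows that
$\int\cB_3\,d\varphi=0$, that is, $t_0=0$.

Now \eqref{eq:hopf} reads $(\Im t_1)\,\theta_\varphi\cos\varphi=-8\Im\Pi$. The
right-hand side has integral zero, because $\Pi(0)=0$. On the other hand, as
$\varepsilon\to0$,
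\[
 \int_0^{2\pi}\theta_\varphi\cos\varphi\,d\varphi\longrightarrow
 \int_0^{2\pi}s\cos\varphi\,d\varphi=-2\pi p_0\neq0 .
\]
Thus $\Im t_1=0$ for small $\varepsilon$. Then $\Pi$ is real on $\Sf^1$ and
vanishes at $0$, so $\Pi\equiv0$. By Lemma \ref{lem:origin}, $X$ extends to an
$H$-disk with $H=1$ which is immersed at the origin. It is smooth on $D$ by
Heinz's theorem.

\subsection{Absence of branch points}
By \eqref{eq:Xz} and \eqref{eq:xi}, a branch point in $D\setminus\{0\}$ is a
common zero of $f$, $S$ and $\omega$. As $\varepsilon\to0$ we have, uniformly
on $|\zeta|\leq1$,
\[
 \zeta S\longrightarrow-\sigma p_0(\zeta-1)^2,\qquad
 f/\varepsilon\longrightarrow\hat f,\qquad
 \omega/\varepsilon^2\longrightarrow\hat\omega ,
\]
where the limits are taken at $(p_0,c_0)$ and we used \eqref{eq:p0} and
\eqref{eq:S}. Passing to the limit in $\Pi/\varepsilon^2=0$ gives
\[
 \sigma p_0(\zeta-1)^2\,\hat\omega=\zeta\hat f^2 .
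\]
At $\zeta=1$ the function $s$ has a double zero, while $P_\zeta$ has a simple
zero. By \eqref{eq:fhat}, $\hat f/(\zeta-1)$ has a nonzero limit there, and so
$\hat\omega(1)\neq0$. Consequently, for small $\varepsilon\neq0$, $\omega$ has no
zero in a fixed neighbourhood of $\zeta=1$, and $S$ has no zero outside it.
Hence $X$ is an immersion of the closed disk.

The restriction of $X$ to $\partial D$ is therefore a covering of
$\Gamma_{c_\varepsilon}$. It is uniformly close to the boundary map of the
unperturbed disk, so its degree is $m$. By Remark \ref{rem:spherical}, $X(D)$
lies in no sphere.

It remains to count congruence classes. The isometry group of the induced
metric is a compact group of conformal or anticonformal maps of $D$, so it
fixes an interior point. It contains the rotation by $2\pi/k$, so this point is
$z=0$. The coordinate $z$ is thus determined by the metric up to rotations and
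reflections, and $\min_{\partial D}|X_z|$ is a congruence invariant. It is
positive, and it tends to $0$ with $\varepsilon$, because $\xi_{-1}\to0$ at
$\zeta=1$. So the $X_\varepsilon$ fall into infinitely many congruence
classes.\qed

\begin{thebibliography}{99}

\bibitem{ALP} L. J. Al\'ias, R. L\'opez, B. Palmer, Stable constant mean
curvature surfaces with circular boundary, \emph{Proc. Amer. Math. Soc.} 127
(1999), 1195--1200.

\bibitem{Bobenko} A. I. Bobenko, Constant mean curvature surfaces and
integrable equations, \emph{Russian Math. Surveys} 46:4 (1991), 1--45.

\bibitem{BSE} F. Brito, R. S\'a Earp, Geometric configurations of constant mean
curvature surfaces with planar boundary, \emph{An. Acad. Brasil. Ci\^enc.} 63
(1991), 5--19.

\bibitem{Brothers} J. E. Brothers (ed.), Some open problems in geometric
measure theory and its applications suggested by participants of the 1984 AMS
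summer institute, \emph{Proc. Sympos. Pure Math.} 44 (1986), 441--464.

\bibitem{Bueno} A. Bueno, The spherical cap conjecture in homogeneous
three-manifolds, arXiv:2612.39147.

\bibitem{DHT} U. Dierkes, S. Hildebrandt, A. J. Tromba, \emph{Regularity of
Minimal Surfaces}, Grundlehren Math. Wiss. 340, Springer, 2010.

\bibitem{DPW} J. Dorfmeister, F. Pedit, H. Wu, Weierstrass type representation
of harmonic maps into symmetric spaces, \emph{Comm. Anal. Geom.} 6 (1998),
633--668.

\bibitem{Espinar} J. M. Espinar, The spherical cap conjecture for immersed
disks, arXiv:2609.24766.

\bibitem{GHHLW} Q. Guo, X. Huang, Y. C. Huang, F. Lin, J. Wei, On Brezis Open
Problem 3.1, arXiv:2606.08648.

\bibitem{Heinz} E. Heinz, \"Uber das Randverhalten quasilinearer elliptischer
Systeme mit isothermen Parametern, \emph{Math. Z.} 113 (1970), 99--105.

\bibitem{Kapouleas} N. Kapouleas, Compact constant mean curvature surfaces in
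Euclidean three-space, \emph{J. Differential Geom.} 33 (1991), 683--715.

\bibitem{KKS} N. Korevaar, R. Kusner, B. Solomon, The structure of complete
embedded surfaces with constant mean curvature, \emph{J. Differential Geom.} 30
(1989), 465--503.

\bibitem{Lopez} R. L\'opez, Constant mean curvature disks with circular
boundary in the $3$-sphere and in hyperbolic space, arXiv:2609.39790.

\bibitem{LM} R. L\'opez, S. Montiel, Constant mean curvature discs with bounded
area, \emph{Proc. Amer. Math. Soc.} 123 (1995), 1555--1558.

\bibitem{MN} D. Maximo, I. Nunes, Constant mean curvature disks with circular
boundary, arXiv:2609.28929.

\bibitem{MR} S. Montiel, A. Ros, Schr\"odinger operators associated to a
holomorphic map, in \emph{Global Differential Geometry and Global Analysis},
Lecture Notes in Math. 1481, Springer, 1991, 147--174.

\bibitem{PS} A. Pressley, G. Segal, \emph{Loop Groups}, Oxford University
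Press, 1986.

\bibitem{SBMR} R. S\'a Earp, F. Brito, W. H. Meeks III, H. Rosenberg, Structure
theorems for constant mean curvature surfaces bounded by a planar curve,
\emph{Indiana Univ. Math. J.} 40 (1991), 333--343.

\bibitem{ST} B. Smyth, G. Tinaglia, The number of constant mean curvature
isometric immersions of a surface, \emph{Comment. Math. Helv.} 88 (2013),
163--183.

\bibitem{Traizet} M. Traizet, Construction of constant mean curvature $n$-noids
using the DPW method, \emph{J. Reine Angew. Math.} 763 (2020), 223--249.

\bibitem{Uhlenbeck} K. Uhlenbeck, Harmonic maps into Lie groups (classical
solutions of the chiral model), \emph{J. Differential Geom.} 30 (1989), 1--50.

\end{thebibliography}

\end{document}
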